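\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}^{N-1}}
\newcommand{\one}{{\bf 1}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ne}{{\mathcal N}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Two-sided decay estimates for derivatives of Schr\"odinger\\
heat semigroups with non-radial inverse square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H:=-\Delta+V$ be a nonnegative Schr\"odinger operator on $L^2(\R^N)$, $N\ge2$, whose inverse square potential need not be radially symmetric. We determine, up to constants, the norm of $\partial_t^j\nabla^\ell e^{-tH}$ between Lorentz spaces for all $j$, $\ell$ and $t>0$. The borderline null-critical case and the positive-critical case are included.
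\end{abstract}

\section{Introduction}
Since the works of Simon \cite{S} and Davies and Simon \cite{DS}, the large time behavior of a nonnegative Schr\"odinger heat semigroup $e^{-tH}$ has been known to reflect the positive harmonic functions for $H$. For radially symmetric inverse square potentials this principle has been made precise in \cite{IIY,IKO,IT1,IT2}. See also \cite{GMS,LYZ} for recent related results.

Let $N\ge 2$, $\Omega:=\R^N\setminus\{0\}$ and $\ell\in\{0,1,2,\dots\}$. We consider real potentials such that
\begin{equation}
\tag{$\mbox{V}_\ell$}
|\nabla^iV(x)|\le C|x|^{-2-i}\quad\mbox{in $\Omega$ for $0\le i\le\max\{\ell-1,0\}$},
\end{equation}
\begin{equation}
\tag{N}
\int_\Omega\left[|\nabla\phi|^2+V\phi^2\right]dx\ge0\quad\mbox{for}\quad\phi\in C_c^\infty(\Omega),
\end{equation}
and $H$ is the Friedrichs extension of $-\Delta+V$ on $C_c^\infty(\Omega)$. Our subject is
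$$
\|\partial_t^j\nabla^\ell e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}
:=\sup\left\{\|\partial_t^j\nabla^\ell e^{-tH}\phi\|_{L^{q,\theta}(\Omega)}:\phi\in C_c(\R^N),\ \|\phi\|_{L^{p,\sigma}}=1\right\}.
$$
As in \cite{IT1}, $(p,q,\sigma,\theta)$ ranges over the set $\Lambda$ given by $1\le p\le q\le\infty$ and $\sigma,\theta\in[1,\infty]$, with $\sigma=p$ if $p\in\{1,\infty\}$, $\theta=q$ if $q\in\{1,\infty\}$, and $\sigma\le\theta$ if $p=q$.

We fix some notation. Put $B_r:=\{0<|x|<r\}$, $D_r:=B_r\setminus B_{r/2}$ and $s:=\ell-N/q$. Primes on exponents denote H\"older conjugates. By Lemma~\ref{L2.1} below there is a positive solution $h$ of $\Delta h=Vh$ in $\Omega$ such that
\begin{equation}
\label{1.1}
\int_0^1\frac{dr}{r^{N-1}\bar h(r)^2}=\infty,\qquad\mbox{where}\quad\bar h(r)^2:=\int_{\Sp}h(r\omega)^2\,d\omega.
\end{equation}
We fix such a function and set $m(r):=r^N\bar h(r)^2$, $\mu(r):=\int_{B_r}h^2\,dx$ and
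$$
\Gamma(t):=\frac{\|h\|_{L^{p',\sigma'}(B_{\sqrt t})}}{\bar h(\sqrt t)},\qquad
\Gamma_\ell(t):=\frac{\|\nabla^\ell h\|_{L^{q,\theta}(B_{\sqrt t})}}{\bar h(\sqrt t)},\qquad
\epsilon(t):=\frac{m(\sqrt t)}{\mu(\sqrt t)}.
$$

Ishige and Tateishi \cite{IT1} assume that $V$ is radially symmetric, that $|V'(r)|\le Cr^{-3}$, and that $r^2V(r)$ converges at a power rate as $r\to0$ and as $r\to\infty$. Then $h$ may be taken to be their function $h_0$, which behaves at infinity like $r^A$, possibly times $\log r$. Under the further condition $A>-N/2$, called (N') there, they prove that
\begin{equation}
\label{1.2}
\|\partial_t^j\nabla^\ell e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\le Ct^{-\frac N2-j}\,\Gamma(t)\left(\Gamma_\ell(t)+t^{-\frac s2}\right)\quad\mbox{for}\quad\ell\in\{0,1\}.
\end{equation}
Their sequel \cite{IT2} keeps the radial symmetry and (N'). It gives two-sided estimates for $j=0$ and $\ell\le2$, where further harmonic functions enter for $\ell=2$. For $\ell\ge3$ it gives separate upper and lower estimates, and examines Hardy potentials and bounded potentials. The borderline null-critical case $A=-N/2$ is left open in \cite[Remark~1.1~(iii)]{IT1}, and the positive-critical case $A<-N/2$ is not treated.

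We work under the following condition on $h$.
\begin{itemize}
\item[(H)] $\mu(r)\le Cm(r)$ for $0<r\le1$, and one of the following holds:
\begin{itemize}
\item[(i)] $\mu(r)\le Cm(r)$ for $r\ge1$;
\item[(ii)] $\bar h\asymp y$ on $[1,\infty)$, where $y>0$ is of class $C^1$ and $ry'(r)/y(r)\to A\le-N/2$ as $r\to\infty$.
\end{itemize}
\end{itemize}
In the setting of \cite{IT1,IT2}, and well beyond it, this is no restriction.
\begin{proposition}
\label{P1.1}
Assume $(\mbox{\rm V}_0)$ and {\rm (N)}. Then {\rm (H)} holds in each of the following cases.
\begin{itemize}
\item[{\rm (a)}] There are $a_1,a_2\in L^\infty(\Sp)$ such that $|x|^2V(x)-a_i(x/|x|)\to0$ as $x\to0$ for $i=1$, and as $|x|\to\infty$ for $i=2$.
\item[{\rm (b)}] $|x|^2V(x)\ge\lambda_*:=-(N-2)^2/4$ in $\Omega$.
\end{itemize}
\end{proposition}

For derivatives of high order, polynomials play a special role. A homogeneous polynomial $P\not\equiv0$ of degree $k$ is the {\it principal part of $h$ at the origin} if $h=P+O(|x|^{k+\eta})$ as $x\to0$ for some $\eta>0$. If $h$ is a polynomial, its homogeneous part of highest degree is the {\it principal part at infinity}. By the Harnack inequality a principal part is positive in $\Omega$, so $k$ is even. For $k>0$, let $\lambda(P)$ be the first positive eigenvalue of $-P^{-2}\mbox{div}\,(P^2\nabla\,\cdot\,)$ on $\Sp$, and define $\gamma=\gamma(P)>0$ by
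$$
\gamma(\gamma+2k+N-2)=\lambda(P).
$$
The coordinate functions have mean zero for the even weight $P^2$. Using them as test functions gives $\lambda(P)\le N-1$, so $0<\gamma<1$. There are two exceptional cases.
\begin{itemize}
\item[$(\mbox{E}_0)$] $h$ has a principal part of degree $k>0$ at the origin, and $|x|^{k+\gamma-\ell}\notin L^{q,\theta}(B_1)$.
\item[$(\mbox{E}_\infty)$] $h$ is a polynomial of degree $k>0$, and its principal part at infinity satisfies $k+\gamma\le s$.
\end{itemize}
Neither occurs if $\ell-N/q\le2$, in particular if $\ell\le2$. Our main results are as follows.

\begin{theorem}
\label{T1.1}
Let $j,\ell\in\{0,1,2,\dots\}$ and $(p,q,\sigma,\theta)\in\Lambda$. Assume $(\mbox{\rm V}_\ell)$, {\rm (N)} and {\rm (H)}, and suppose that neither $(\mbox{\rm E}_0)$ nor $(\mbox{\rm E}_\infty)$ holds. Then there exists $C>0$ such that
\begin{equation}
\label{1.3}
C^{-1}\Phi_j(t)\le\|\partial_t^j\nabla^\ell e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\le C\Phi_j(t)
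\end{equation}
for $t>0$, the value $\infty$ being allowed. Here
\begin{align*}
\Phi_0(t)&:=t^{-\frac N2}\epsilon(t)\Gamma(t)\left(\Gamma_\ell(t)+t^{-\frac s2}\right)+t^{-\frac N2\left(\frac1p-\frac1q\right)-\frac\ell2},\\
\Phi_j(t)&:=t^{-\frac N2-j}\left(\epsilon(t)\Gamma(t)+t^{\frac N{2p'}}\right)\left(\epsilon(t)\Gamma_\ell(t)+t^{-\frac s2}\right)\quad\mbox{for}\quad j\ge1.
\end{align*}
\end{theorem}
\begin{theorem}
\label{T1.2}
Let $j,\ell\in\{0,1,2,\dots\}$ and $(p,q,\sigma,\theta)\in\Lambda$. Assume $(\mbox{\rm V}_\ell)$, {\rm (N)} and {\rm (H)}.
\begin{itemize}
\item[{\rm (a)}] If $(\mbox{\rm E}_0)$ holds, then $\|\partial_t^j\nabla^\ell e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}=\infty$ for all $t>0$.
\item[{\rm (b)}] If $(\mbox{\rm E}_\infty)$ holds and $(\mbox{\rm E}_0)$ does not, then \eqref{1.3} holds for $t\le1$, and
$$
\|\partial_t^j\nabla^\ell e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\asymp t^{-\frac N{2p}-\frac{k+\gamma}2-j}\left\|(1+|x|)^{k+\gamma-\ell}\right\|_{L^{q,\theta}(B_{\sqrt t})}\quad\mbox{for}\quad t\ge1.
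$$
\end{itemize}
\end{theorem}
\begin{remark}
\label{R1.1}
\rm (i) In case (H)(i) we have $\epsilon\asymp1$, and $\Phi_j$ is comparable to the right-hand side of \eqref{1.2}. Outside the exceptional cases, that expression is therefore the exact order for all $j$ and $\ell$, with no symmetry. In particular, the additional harmonic functions in \cite[Theorem~1.1]{IT2} can be omitted. Both exceptions occur for $V=2N|x|^{-2}$, $h=|x|^2$, $q=\infty$ and $\ell=3$.

(ii) In the setting of \cite{IT1}, for $t\ge2$ we have $\epsilon(t)\asymp1/\log t$ if $A=-N/2$, and $\epsilon(t)\asymp t^{A+N/2}$ if $A<-N/2$. For instance, if $h$ is bounded and $A=-N/2$, then $\|\partial_t^je^{-tH}\|_{(L^1\to L^\infty)}$ has the order $(\log t)^{-1}$ for $j=0$ and $t^{-j}(\log t)^{-2}$ for $j\ge1$.

(iii) Condition (H) cannot be dropped. In Subsection~5.3 we give a smooth radial potential which satisfies (N) and every $(\mbox{V}_\ell)$, and for which \eqref{1.2} and \eqref{1.3} fail. We do not determine the norms when (H) fails.
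\end{remark}

The proofs in \cite{IT1,IT2} combine spherical harmonics with the Gaussian estimate of \cite{IKO}. Without symmetry the first tool is unavailable. In case (H)(ii) the measure $h^2dx$ is not doubling, so the usual route to Gaussian estimates (see \cite{GS}) is closed as well. Instead we estimate functions with bounded spectrum by iterating a Neumann problem on balls centered at the origin. Finite propagation speed, used as in \cite{CGT,CS}, then gives estimates of the heat kernel. Spatial derivatives are compared with those of $h$ by polynomial approximation on annuli.

Section~2 treats $h$ and the Neumann problem, Section~3 the heat kernel, and Section~4 the spatial derivatives. The theorems are proved in Section~5.

\section{Preliminaries}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $t$, of the radii and of the points involved, and $f\asymp g$ if also $g\lesssim f$. Sums over radii run over the dyadic multiples of the radius of the ball under consideration. Let $\chi_R(x):=\chi(|x|/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[3/4,\infty)$.

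We abbreviate $\|f\|_E:=\|f\|_{L^{q,\theta}(E)}$ and $\|f\|'_E:=\|f\|_{L^{p',\sigma'}(E)}$, while $\|\cdot\|_2$ is the norm of $L^2(\R^N)$. All Lorentz spaces that occur are normable. We use H\"older's inequality, its converse and Young's inequality in these spaces (see \cite{BS}), and standard elliptic estimates (see \cite{GT}).

\subsection{The positive harmonic function}
By the Harnack inequality and the gradient estimate, a positive solution of $\Delta h=Vh$ in $\Omega$ satisfies
\begin{equation}
\label{2.1}
h(x)\asymp\bar h(|x|),\qquad|\nabla h(x)|\lesssim|x|^{-1}h(x).
\end{equation}
The next lemma is the usual construction of a solution of minimal growth (cf.\ \cite{P}).
\begin{lemma}
\label{L2.1}
Under $(\mbox{\rm V}_0)$ and {\rm (N)} there is a positive solution satisfying \eqref{1.1}.
\end{lemma}
{\bf Proof.}
By (N) the first Dirichlet eigenvalue on $\{1/n<|x|<n\}$ is positive. So there is a positive solution $h_n$ in this annulus which vanishes on $|x|=1/n$ and equals $1$ at a fixed point. A subsequence converges in $C^1_{\rm loc}(\Omega)$ to a positive solution $h$. For $w_n:=h_n/h$ we have
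$$
I_n:=\int_{B_1\setminus B_{1/n}}h^2|\nabla w_n|^2\,dx=\int_{|x|=1}h^2w_n\partial_rw_n\to0.
$$
The Schwarz inequality along rays gives $1\lesssim I_n\int_{1/n}^1r^{1-N}\bar h^{-2}dr$, and \eqref{1.1} follows. $\Box$
\vspace{5pt}

\noindent{\bf Proof of Proposition~\ref{P1.1}.}
(a) Let $Q>0$ be the first eigenfunction of $-\Delta_{\Sp}+a_i$, with eigenvalue $\lambda$. Set $y(r):=\int h(r\omega)Q(\omega)\,d\omega$ and $z:=ry'/y+(N-2)/2$. By \eqref{2.1}, $y\asymp\bar h$, $z$ is bounded, and $rz'=\lambda-\lambda_*-z^2+o(1)$ at the corresponding end. Near that end, a level $c$ with $c^2\ne\lambda-\lambda_*$ can be crossed in only one direction. Hence $z$ has a limit. At the origin the limit is nonnegative by \eqref{1.1}, which gives $\mu\lesssim m$ on $(0,1]$. At infinity $ry'/y$ tends to some $A$, and (i) or (ii) holds according as $A>-N/2$ or not.

(b) The function $r^{(N-2)/2}\int h(r\omega)\,d\omega$ is convex in $\log r$. If it had a negative slope somewhere, it would grow at least like $|\log r|$ as $r\to0$, contrary to \eqref{1.1}. So it is nondecreasing, and $\mu\lesssim m$ on $(0,\infty)$. $\Box$
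\vspace{5pt}

From now on, until Subsection~5.3, we assume $(\mbox{V}_\ell)$, (N) and (H). Put $d\mu:=h^2dx$ and $Lw:=-h^{-2}\mbox{div}\,(h^2\nabla w)$, so that $H(hw)=hLw$. Here and below $H$ also denotes the differential expression. By \eqref{1.1} there are radial cutoff functions which vanish near the origin, tend to $1$, and whose gradients tend to $0$ in $L^2(\mu)$. This has two consequences.
\begin{itemize}
\item The form domain of $H$ consists of all $hw$ with $w\in H^1_{\rm loc}(\Omega)$ and $w,\nabla w\in L^2(\mu)$, and $\|H^{1/2}(hw)\|_2^2=\int|\nabla w|^2d\mu$. So $e^{-tH}$ is the semigroup of \cite{IT1}, it preserves positivity, and $\ker H\subset\R h$.
\item If $w$ and $Lw$ are bounded in $B_R$, then $\chi_Rhw\in D(H)$, by the Caccioppoli inequality.
\end{itemize}
The Davies--Gaffney estimate holds for this form. It is equivalent to finite propagation speed \cite{CS}: the support of $\cos(\tau\sqrt H)f$ lies within distance $|\tau|$ of that of $f$.

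By interior regularity there is $n_0\ge\ell+2$ such that
\begin{equation}
\label{2.2}
\rho^i|\nabla^iu(x)|\lesssim\rho^{-\frac N2}\sum_{n=0}^{n_0}\|(\rho^2H)^nu\|_{L^2(B(x,\rho/2))}\quad\mbox{for}\quad0<\rho\le|x|,\quad i\le\max\{\ell,1\}.
\end{equation}
In particular $|\nabla^\ell h|\lesssim|x|^{-\ell}h$. The index $n$ in $H^n$ ranges over $0,\dots,n_0$ unless stated otherwise.

\subsection{A Neumann problem}
Set
$$
\kappa(r):=\frac{r^2\mu(r)}{m(r)},\qquad b(r):=\frac{m(r)^{1/2}}{\mu(r)},\qquad\Psi_R(x):=1+\frac{\kappa(|x|)}{R^2}.
$$
By \eqref{2.1}, the functions $\bar h$, $m$, $\mu$, $\kappa$ and $b$ change by a bounded factor when $r$ is doubled, and $\kappa(r)\gtrsim r^2$. We have $\kappa(r)\asymp r^2$ for $r\le1$, and for all $r$ in case (i). In case (ii), $m(\rho)\lesssim(\rho/r)m(r)$ for $1\le r\le\rho$. Thus in both cases
\begin{equation}
\label{2.3}
\kappa(r)\lesssim\frac r\rho\,\kappa(\rho)\quad\mbox{for}\quad0<r\le\rho.
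\end{equation}
Since $\mu'=m/r$, we also have
\begin{equation}
\label{2.4}
\int_{B_r}\Psi_R\,d\mu=\mu(r)+R^{-2}\int_0^r\rho\,\mu(\rho)\,d\rho\le2\mu(r)\quad\mbox{for}\quad r\le R.
\end{equation}
Let $r_*=r_*(R)$ be the largest dyadic $r\le R$ with $\kappa(r)\le R^2$. On $[r_*,R]$ we have $(\log\mu)'=r/\kappa\lesssim r/R^2$. Therefore
\begin{equation}
\label{2.5}
\kappa(r_*)\asymp R^2,\qquad\mu(r_*)\asymp\mu(R),\qquad\Psi_R\asymp1\ \mbox{ in }B_{2r_*}.
\end{equation}

If $w$ has finite energy and $Lw=0$ in $B_\rho$, then the maximum principle holds in each $B_r$, $r<\rho$. Together with the Harnack inequality on spheres, this gives $\alpha\in(0,1)$ such that
\begin{equation}
\label{2.6}
\osc_{B_r}w\lesssim(r/\rho)^\alpha\osc_{B_\rho}w\quad\mbox{for}\quad r\le\rho.
\end{equation}
Let $\bar f$ be the $\mu$-mean of $f$ on $B_R$. Let $\Ne f$ be the weak solution of $Lv=f-\bar f$ in $B_R$ with the Neumann condition and $\bar v=0$. It exists by assertion (a) below.
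\begin{proposition}
\label{P2.1}
{\rm (a)} $\int_{B_R}|w-\bar w|^2d\mu\lesssim R^2\int_{B_R}|\nabla w|^2d\mu$. Hence $\|\Ne\|_{L^2(\mu)\to L^2(\mu)}\lesssim R^2$.

{\rm (b)} If $|f|\le\Psi_R$, then $|\Ne f|\lesssim R^2\Psi_R$, and $\osc_{B_r}\Ne f\lesssim\kappa(R)(r/R)^\alpha$ for $r\le R$.

{\rm (c)} If $|w|\le1$ and $|Lw|\le\Psi_R/\kappa(R)$ in $B_{2R}$, then $w(0):=\lim_{x\to0}w(x)$ exists and $|w(x)-w(0)|\lesssim(|x|/R)^\alpha$.
\end{proposition}
{\bf Proof.}
(a) Chaining the Euclidean Poincar\'e inequality along annuli, we get for $r\le\rho\le R$
$$
\int_{D_r}\int_{D_\rho}|w(x)-w(y)|^2\,d\mu\,d\mu\lesssim m(r)m(\rho)\sum_{r\le r'\le\rho}\frac{r'^2}{m(r')}\int_{B_R}|\nabla w|^2d\mu.
$$
By \eqref{2.3}, the coefficients add up to at most a multiple of $\sum_\rho m(\rho)\kappa(\rho)\lesssim R^2\mu(R)$. This proves (a).

(b) Let $\rho\le R$ be dyadic, and let $g$ be supported in $D_\rho$ with $|g|\le a/m(\rho)$. Set $v[g]:=\Ne(g-c\one_{D_R})$, where $c$ makes the mean of the argument zero. We claim that
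\begin{equation}
\label{2.7}
\osc_{D_r}v[g]\lesssim\frac{ar^2}{m(r)}\quad(r\le R),\qquad
\osc_{D_r}v[g]\lesssim\Big(\frac r{r'}\Big)^\alpha\frac{ar'^2}{m(r')}\quad(r\le r'\le\rho).
\end{equation}
Let $c_0$ be a median of $v=v[g]$ on $\tilde D:=B_R\cap\{r/4<|x|<2r\}$, and let $v_\tau$ be the truncation of $v-c_0$ at height $\tau$. Testing the equation with $v_\tau$ gives $\int|\nabla v_\tau|^2d\mu\lesssim a\tau$. The Poincar\'e inequality on $\tilde D$ then yields
$$
r^{-N}|\{x\in\tilde D:|v-c_0|>\tau\}|\lesssim\frac{ar^2}{m(r)\tau}.
$$
Also $|Lv|\lesssim a/m(r)$ in $\tilde D$. The local $L^{1/2}$--$L^\infty$ estimate, which is valid up to the Neumann boundary, gives the first inequality in \eqref{2.7}. The second follows from \eqref{2.6}, since $Lv=0$ in $B_{\rho/2}$.

By \eqref{2.4} we may assume that $\bar f=0$. Then $\Ne f=\sum_\rho v[f\one_{D_\rho}]$, with constants $a=a_\rho\asymp m(\rho)\Psi_R(\rho)$ satisfying $\sum_{\rho\le r}a_\rho\lesssim\mu(r)$. For $r\ge r_*$, \eqref{2.5} and \eqref{2.7} give
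$$
\osc_{D_r}\Ne f\lesssim\mu(R)r^2/m(r)\lesssim\kappa(r).
$$
For $r<r_*$, use the first inequality in \eqref{2.7} if $\rho\le r$, and the second with $r'=\min\{\rho,r_*\}$ otherwise. We get
\begin{equation}
\label{2.8}
\osc_{D_r}\Ne f\lesssim\kappa(r)+\sum_{r<\rho\le r_*}\Big(\frac r\rho\Big)^\alpha\rho^2+\Big(\frac r{r_*}\Big)^\alpha\kappa(r_*)\lesssim\Big(\frac r{r_*}\Big)^\alpha\kappa(r_*).
\end{equation}
Sum these bounds over the scales below $r$ and use \eqref{2.3}. This bounds $\osc_{B_r}\Ne f$ by multiples of both $\kappa(R)(r/R)^\alpha$ and $R^2\Psi_R(r)$. As $\Ne f$ has mean zero, \eqref{2.4} shows that $|\Ne f(0)|\lesssim R^2$, and (b) follows.

(c) By the gradient estimate, $|L(\chi_Rw)|\lesssim\Psi_R/\kappa(R)$. Since $\chi_Rw-\Ne L(\chi_Rw)$ is constant, (b) applies. $\Box$
\vspace{5pt}

Let $\U_\rho$ be the set of functions $u$ such that $|(\kappa(\rho)H)^nu|\le h$ in $B_{2\rho}$ for $n\le n_0$. By Proposition~\ref{P2.1}~(c) and \eqref{2.2}, for $u\in\U_\rho$ the limit $\beta(u):=\lim_{x\to0}u(x)/h(x)$ exists, and
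\begin{equation}
\label{2.9}
|\nabla^i(u-\beta(u)h)|\lesssim|x|^{-i}h(x)(|x|/\rho)^\alpha\quad\mbox{in $B_\rho$ for $i\le\ell$}.
\end{equation}
By \eqref{2.5}, if $|(R^2H)^nu|\lesssim h\Psi_R$ in $B_{2R}$, then $u\in C\U_{r_*}$.

\section{Estimates of the heat kernel}
Let $R:=\sqrt t$ and $T_j:=(tH)^je^{-tH}$, and denote the kernel of $T_j$ by $T_j(x,y)$. It is continuous in $\Omega\times\Omega$ by \eqref{2.2}. Put $\iota_0:=1$, $\iota_j:=0$ for $j\ge1$, and
$$
W_\rho(x):=b(\rho)h(x)\Psi_\rho(x)\quad\mbox{if}\quad|x|<\rho,\qquad W_\rho(x):=\rho^{-\frac N2}\quad\mbox{if}\quad|x|\ge\rho.
$$
The two expressions are comparable when $|x|\asymp\rho$. Hence $W_\rho/W_{\rho'}$ is bounded by a fixed power of $\rho/\rho'+\rho'/\rho$.
\begin{proposition}
\label{P3.1}
Let $j\ge0$.

{\rm (a)} For $x,y\in\Omega$ and $t>0$,
$$
|T_j(x,y)|\lesssim W_R(x)W_R(y)\exp\Big(-\frac{|x-y|^2}{Ct}\Big)+\iota_j\frac{h(x)h(y)}{\mu(R)}\one_{B_R}(x)\one_{B_R}(y).
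$$

{\rm (b)} The limit $\tau_j(t):=\lim_{x,y\to0}T_j(x,y)/(h(x)h(y))$ exists, and $\tau_j(t)\gtrsim b(R)^2$.
\end{proposition}
Let $E_\rho$ be the spectral projection of $H$ for the interval $(\rho^{-2}/4,\rho^{-2}]$. The proof rests on two lemmas.
\begin{lemma}
\label{L3.1}
$|E_\rho f|\lesssim W_\rho\|f\|_2$ in $\Omega$, for $f\in L^2$ and $\rho>0$.
\end{lemma}
{\bf Proof.}
It suffices to find $\delta\in(0,1)$ such that $R^2|Hu|\lesssim W_R$ whenever $\|u\|_2=1$ and $u$ has spectrum in $[0,\lambda]$, where $\lambda:=\delta R^{-2}$. By \eqref{2.2}, for every $n\ge0$,
$$
|H^nu|+R|\nabla H^nu|\le C\lambda^nR^{-\frac N2}\quad\mbox{for}\quad|x|\ge R/2.
$$
This settles the region $|x|\ge R/2$. Put $v_n:=\chi_RH^nu/h$ and $e_n:=Lv_n-v_{n+1}$. Then $e_n$ is supported in $D_R$, and
$$
|e_n|\le C\lambda^nR^{-2}m(R)^{-1/2}\le C\lambda^nR^{-2}b(R)\Psi_R.
$$
We have $v_n-\bar v_n=\Ne(v_{n+1}+e_n)$, and $\Ne$ annihilates constants. So for every $M$,
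$$
v_1-\bar v_1=\sum_{n=1}^M\Ne^ne_n+\Ne^Mv_{M+1}.
$$
Let $\delta$ be small. By Proposition~\ref{P2.1}~(a) the last term tends to $0$ in $L^2(\mu)$. By Proposition~\ref{P2.1}~(b) the $n$-th term of the sum is at most $C(C\delta)^nR^{-2}b(R)\Psi_R$. Finally, $Lv_0$ has mean zero, so $|\bar v_1|=|\bar e_0|\lesssim R^{-2}b(R)$ by \eqref{2.4}. Thus $R^2|v_1|\lesssim b(R)\Psi_R$. $\Box$
\vspace{5pt}

Since $b^2=r\mu'/\mu^2=r^2/(\mu\kappa)$, \eqref{2.3} gives
\begin{equation}
\label{3.1}
\sum_{\rho\ge R}b(\rho)^2\lesssim\frac1{\mu(R)},\qquad\frac R\rho\,b(\rho)\lesssim\Big(\frac R\rho\Big)^{\frac12}b(R)\quad\mbox{for}\quad\rho\ge R.
\end{equation}
\begin{lemma}
\label{L3.2}
Let $Hu=0$ and $|u|\le h$ in $B_R$, and let $\delta>0$. Then there are $M>1$, independent of $R$ and $u$, and a function $u_1$ with spectrum in $[M^{-1}R^{-2},MR^{-2}]$ such that
$$
\|u_1\|_2\lesssim b(R)^{-1},\qquad|(R^2H)^n(u_1-u)|\le\delta h\Psi_R\quad\mbox{in}\quad B_{R/8}.
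$$
\end{lemma}
{\bf Proof.}
Set $U:=u\one_{B_{R/2}}-ch\one_{D_R}$, with $c$ chosen so that $\int Uh\,dx=0$. Then $U\perp\ker H$ and $\|U\|_2\lesssim1/b(R)$. By Proposition~\ref{P2.1}~(a),
$$
\|E_\rho U\|_2^2=(U,E_\rho U)\lesssim R\|U\|_2\|H^{1/2}E_\rho U\|_2,\quad\mbox{so}\quad\|E_\rho U\|_2\lesssim\frac R\rho\|U\|_2.
$$
Let $G$ be a real even Schwartz function with $G(0)=1$ whose Fourier transform is supported in $[-1/8,1/8]$, and set $U_0:=G(R\sqrt H)U$. In $B_{R/4}$ the function $\chi_{R/2}u\in D(H)$ equals $U$ and is annihilated by $H$. By finite propagation speed, $\cos(\tau\sqrt H)U=u$ in $B_{R/8}$ for $|\tau|\le R/8$. Hence $U_0=u$ in $B_{R/8}$.

By Lemma~\ref{L3.1} we have, in $B_R$,
$$
|(R^2H)^nE_\rho U_0|\lesssim\min\{\rho/R,R/\rho\}^{1/2}h\Psi_R.
$$
For $\rho\ge R$ this uses \eqref{3.1} and $W_\rho\le b(\rho)h\Psi_R$, and for $\rho\le R$ it uses the rapid decay of $G$. So we may take for $u_1$ a sufficiently long finite part of $\sum_\rho E_\rho U_0$. $\Box$
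\vspace{5pt}

\noindent{\bf Proof of Proposition~\ref{P3.1}.}
\underline{Step 1}: Let $|F(\lambda)|\le\lambda^i(1+\lambda)^{-n_1}$, where $i\in\{0,1\}$ and $n_1$ is large and fixed. We show that, for some $d_0$,
\begin{equation}
\label{3.2}
|F(tH)(x,y)|\lesssim\Big(1+\frac{|x-y|}R\Big)^{d_0}W_R(x)W_R(y)+\iota_i\frac{h(x)h(y)}{\mu(R)}\one_{B_R}(x)\one_{B_R}(y).
\end{equation}
Let $x,y\in B_R$. By Lemma~\ref{L3.1}, the kernel of $F(tH)E_\rho$ is bounded by $CW_\rho(x)W_\rho(y)$ times the supremum of $|F(t\,\cdot)|$ on the spectral interval. The terms with $\rho\le R$ add up to at most $CW_R(x)W_R(y)$. For $\rho\ge R$,
$$
W_\rho(x)W_\rho(y)\le b(\rho)^2h(x)h(y)\left[1+(R/\rho)^2\Psi_R(x)\Psi_R(y)\right],
$$
and the supremum is at most $(R/\rho)^{2i}$. We sum by \eqref{3.1}. The projection onto $\ker H$ appears only if $i=0$, and its kernel is at most $h(x)h(y)/\mu(R)$. This proves \eqref{3.2} for $x,y\in B_R$.

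If $|x|<R\le|y|$, we apply the case just proved with $2|y|$ in place of $R$. This costs only a power of $|y|/R\le1+|x-y|/R$. The extra term for $i=0$ is absorbed, because $h(x)\bar h(R)/\mu(R)\le R^{-N/2}W_R(x)$.

If $|x|,|y|\ge R$, then \eqref{3.2} holds because, by \eqref{2.2}, $(1+tH)^{-n_0}$ maps $L^2$ to $L^\infty(\Omega\setminus B_R)$ with norm at most $CR^{-N/2}$.

\noindent\underline{Step 2}: For $|x-y|\le R$, assertion (a) follows from \eqref{3.2}. Let $a:=|x-y|/R\ge1$ and
$$
F_a(\lambda):=\frac1{2\sqrt\pi}\int_\R\left(1-\chi(|\tau|/a)\right)e^{-\tau^2/4}\cos(\tau\sqrt\lambda)\,d\tau.
$$
Integration by parts gives $|F_a(\lambda)|\lesssim e^{-a^2/20}(1+\lambda)^{-n_1-j}$. By finite propagation speed, the kernels of $T_j$ and $(tH)^jF_a(tH)$ agree at $(x,y)$. Now \eqref{3.2} with $i=\min\{j,1\}$ gives (a).

\noindent\underline{Step 3}: By (a) and \eqref{2.9}, applied in each variable, the limit $\tau_j(t)$ exists. Apply Lemma~\ref{L3.2} with $u=h$ and $\delta=1/2$. The operator $T_j$ is bounded below on the spectral subspace containing $u_1$, so the Schwarz inequality gives
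$$
|u_1(x)|^2\lesssim T_j(x,x)\|u_1\|_2^2\lesssim T_j(x,x)\,b(R)^{-2}.
$$
Dividing by $h(x)^2$ and letting $x\to0$, we obtain (b). $\Box$

\section{Estimates of spatial derivatives}
The following proposition says that any $f\in\U_\rho$ with $\beta(f)\ne0$ controls the derivatives of all elements of $\U_\rho$.
\begin{proposition}
\label{P4.1}
Suppose that $(\mbox{\rm E}_0)$ does not hold, and fix $c>0$.

{\rm (a)} For $u,f\in\U_\rho$ with $|\beta(f)|\ge c$,
\begin{equation}
\label{4.1}
\|\nabla^\ell u\|_{B_\rho}\lesssim\|\nabla^\ell f\|_{B_\rho}+\rho^{-s}\bar h(\rho).
\end{equation}
This holds for $\rho$ in any bounded interval $(0,\rho_1]$, and for all $\rho>0$ if $(\mbox{\rm E}_\infty)$ does not hold. If $\nabla^\ell h\not\equiv0$, then also $\|\nabla^\ell f\|_{B_\rho}\gtrsim1$ for large $\rho$.

{\rm (b)} Let $h$ be a polynomial of degree $k$ with $0<k<\ell$, and let $\gamma$ belong to its principal part at infinity. Then $\|\nabla^\ell u\|_{B_\rho}\lesssim\rho^{-\gamma}\|(1+|x|)^{k+\gamma-\ell}\|_{B_\rho}$ for $\rho\ge1$ and $u\in\U_\rho$.
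\end{proposition}
We need three lemmas. Write $\langle f\rangle_r:=r^{-s}|D_r|^{-1}\int_{D_r}|f|\,dx$.
\begin{lemma}
\label{L4.1}
Let $f\in C^\ell(B_\rho)$ and $K_0:=\|\nabla^\ell f\|_{B_\rho}<\infty$, and let $r_1\le r\le\rho$ be dyadic.

{\rm (a)} $\langle f\rangle_r\lesssim\langle f\rangle_{r_1}+\langle f\rangle_\rho+K_0\log(2\rho/r)$.

{\rm (b)} There is a polynomial $P$, independent of $r$, which is zero or has degree less than $s$, such that $\langle f-P\rangle_r\lesssim\langle f\rangle_\rho+K_0\log(2\rho/r)$.

\noindent Next let $f\in C^\ell(\Omega)$ decay rapidly at infinity, together with its derivatives.

{\rm (c)} If $s<0$, then $\||x|^{-\ell}f\|_\Omega\lesssim\|\nabla^\ell f\|_\Omega$.

{\rm (d)} Suppose that $|(R^2H)^nf|\lesssim W_Re^{-|x|^2/CR^2}$ in $\Omega$, and that $|f(x_0)|\gtrsim R^{-N/2}$ at some point with $|x_0|\asymp R$. Then $\|\nabla^\ell f\|_\Omega\gtrsim R^{-s-N/2}$.
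\end{lemma}
{\bf Proof.}
By the Poincar\'e and H\"older inequalities on $D_r\cup D_{r/2}$, there is a polynomial $P_r$ of degree less than $\ell$ such that $\langle f-P_r\rangle_r+\langle f-P_r\rangle_{r/2}\lesssim K_0$. Let $P_r^k$ be its homogeneous parts, and let $|\cdot|$ be a norm on the coefficients. Then
$$
\langle P_r\rangle_r\asymp\sum_kr^{k-s}|P_r^k|,\qquad|P_r^k-P_{r/2}^k|\lesssim K_0r^{s-k}.
$$
For $k\ge s$, summing from $\rho$ down to $r$ gives $r^{k-s}|P_r^k|\lesssim\langle f\rangle_\rho+K_0\log(2\rho/r)$. For $k<s$ we have $|P_r^k-P_{r_1}^k|\lesssim K_0r^{s-k}$. This gives (a). It also gives (b), with $P:=\sum_{k<s}\lim_{r\to0}P_r^k$.

For $\ell\ge1$, Taylor's formula along rays gives $|x|^{-\ell}|f(x)|\lesssim\int_1^\infty\tau^{\ell-1}|\nabla^\ell f(\tau x)|\,d\tau$. So (c) follows from Minkowski's inequality.

For (d), let $r:=|x_0|$. By \eqref{2.2}, the mean of $|f|$ on $D_r$ is $\gtrsim R^{-N/2}$. Approximate $f$ on $B_{Mr}\setminus B_{r/2}$ by a polynomial of degree less than $\ell$. The supremum of this polynomial on $B_{Mr}$ is controlled by its mean modulus on $D_{Mr}$. Hence
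$$
\frac1{|D_r|}\int_{D_r}|f|\le\frac C{|D_{Mr}|}\int_{D_{Mr}}|f|+C_Mr^s\|\nabla^\ell f\|_\Omega,
$$
with $C$ independent of $M$. For large $M$ the first term on the right is negligible, and (d) follows. $\Box$

\begin{lemma}
\label{L4.2}
Let $P$ be a principal part of $h$ of degree $k>0$, and let $\gamma=\gamma(P)$. If it is the principal part at the origin, fix $\rho_1$ and put $I:=(0,\rho_1]$ and $\varpi(r):=r^\gamma$. If it is the principal part at infinity, put $I:=[1,\infty)$, $\varpi(r):=r^\gamma$ on $I$ and $\varpi(r):=r^\alpha$ on $(0,1)$.

{\rm (a)} For $\rho\in I$ and $u\in\U_\rho$, \eqref{2.9} holds with $\varpi(|x|)/\varpi(\rho)$ in place of $(|x|/\rho)^\alpha$.

{\rm (b)} Let $v:=|x|^\gamma Q(x/|x|)$, where $Q$ is an eigenfunction for $\lambda(P)$. For $\rho\in I$ there is a solution of $Lw=0$ in $B_\rho$ with $w(0)=0$ such that, in $B_\rho$, $|w-v|\lesssim\rho^\eta|x|^\gamma$ for some $\eta>0$ in the first case, and $|w-v|\lesssim1$ in the second.
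\end{lemma}
{\bf Proof.}
Put $e(r):=r^\eta$ in the first case and $e(r):=1/r$ in the second. Then
$$
|h/P-1|+|x||\nabla(h/P)|\lesssim e(|x|)\quad\mbox{for}\quad|x|\in I.
$$
In the first case the gradient bound follows, after decreasing $\eta$, by interpolation with the scale invariant $C^{1,1/2}$ bound for $h$.

(a) Let $w$ have finite energy and satisfy $Lw=0$. Put $J(r):=\int_{B_r}|\nabla w|^2d\mu$ and $d:=N+2k-2$. For $r\in I$ let $\varphi(\omega):=w(r\omega)-c$, where $c$ is chosen so that $\int_{\Sp}P^2\varphi=0$. Put $a_0:=\int_{\Sp}P^2\varphi^2$ and $a_1:=\int_{\Sp}P^2|\nabla\varphi|^2$, so that $a_1\ge\gamma(\gamma+d)a_0$. We have
$$
J(r)=\int_{|x|=r}h^2\varphi\,\partial_rw\qquad\mbox{and}\qquad(r\partial_rw)^2\ge2\gamma\varphi\,r\partial_rw-\gamma^2\varphi^2.
$$
Hence
$$
rJ'\ge2\gamma J+r^d\left(a_1-\gamma^2a_0-Ce(r)a_1\right),\qquad a_1-\gamma^2a_0\ge\frac d{2\gamma+d}(a_1+\gamma^2a_0).
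$$
On the other hand, $w$ minimizes the energy for its boundary values. Comparison with $c+(|x|/r)^\gamma\varphi$ gives
$$
J(r)\le(1+Ce(r))\frac{r^d}{2\gamma+d}(a_1+\gamma^2a_0).
$$
Therefore $rJ'\ge(2\gamma+d-Ce(r))J$, and $r^{-d-2\gamma}J(r)$ is increasing on $I$ up to a constant factor. The maximum principle, interior estimates and the Caccioppoli inequality give
$$
\osc_{B_{r/2}}w\lesssim\left(r^{-d}J(r)\right)^{1/2}\lesssim\osc_{B_{2r}}w.
$$
So \eqref{2.6} holds with the factor $\varpi(r)/\varpi(\rho)$, and so does the second inequality in \eqref{2.7}. Since $\kappa(r)\asymp r^2$ in the present range, for $|f|\le\rho^{-2}$ in $B_\rho$ the estimate \eqref{2.8} becomes
$$
\osc_{D_r}\Ne f\lesssim\rho^{-2}\Big(r^2+\sum_{r<r'\le\rho}r'^2\frac{\varpi(r)}{\varpi(r')}\Big)\lesssim\frac{\varpi(r)}{\varpi(\rho)}.
$$
Assertion (a) now follows in the same way as \eqref{2.9}.

(b) Let $\tilde v:=v$ in the first case and $\tilde v:=(1-\chi_1)v$ in the second. As $\mbox{div}\,(P^2\nabla v)=0$, we have $|L\tilde v|\lesssim e(|x|)|x|^{\gamma-2}$. In the ball $B_{2\rho}$ put $z_{r'}:=v[\one_{D_{r'}}L\tilde v]$, in the notation of \eqref{2.7}. In the second case only $r'>1/2$ occur. Since $m(r)/r^2\asymp r^d$ for $r\gtrsim r'$, the first inequality in \eqref{2.7} and the improved form of \eqref{2.6} give
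$$
|z_{r'}(x)-z_{r'}(0)|\lesssim e(r')\min\{\varpi(r'),\varpi(|x|)\}.
$$
Thus $w:=\tilde v-\sum_{r'}(z_{r'}-z_{r'}(0))$ has the required properties. In the second case the series is bounded because $\gamma<1$. $\Box$

\begin{lemma}
\label{L4.3}
Let $s>0$, and let the principal part of $h$ at the origin be a constant. Suppose that $\beta(f)\neq0$ and $\|\nabla^\ell f\|_{B_{\rho_0}}<\infty$ for some $\rho_0>0$ and $f\in\U_{\rho_0}$. Then, for fixed $\rho_1$, $\|\nabla^\ell u\|_{B_\rho}\lesssim\rho^{-s}$ for $\rho\le\rho_1$ and $u\in\U_\rho$.
\end{lemma}
{\bf Proof.}
By \eqref{2.1}, $h$ extends to a positive H\"older continuous function across the origin. We define local spaces $S_0,\dots,S_{\ell-1}$ near the origin.
\begin{itemize}
\item If $q>N$, let $S_i:=C^{i,\eta}$ with small $\eta>0$, and put $q_1:=\infty$.
\item If $q\le N$, then $\ell\ge2$. Choose $q_1\in(q,\infty)$ with $N/q-1<N/q_1<\ell-1$. Let $S_i$ consist of the bounded functions $g$ with $\nabla^ag\in L^{(\ell-1)q_1/a}$ for $1\le a\le i$.
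\end{itemize}
These spaces are algebras, stable under composition with smooth functions. A point is removable for Sobolev functions since $N\ge2$. So $f\in S_{\ell-1}$ by the Sobolev and Gagliardo--Nirenberg inequalities.

Let $u\in\U_\rho$ and $w_n:=H^nu/h$. Then $Lw_n=w_{n+1}$, that is,
$$
\Delta w_n=-2\nabla\log h\cdot\nabla w_n-w_{n+1}.
$$
The Schauder estimate for equations in divergence form gives $\nabla w_n\in S_0$. Suppose that $h\in S_i$ and $\nabla w_n,\nabla w_{n+1}\in S_{i-1}$. Then $\nabla^{i-1}\Delta w_n$ belongs to $C^{0,\eta}$ or to $L^{(\ell-1)q_1/i}$, respectively. The Schauder or Calder\'on--Zygmund estimate gives $\nabla w_n\in S_i$. By induction, $h\in S_i$ implies $\nabla w_0\in S_i$.

Take $u=f$. Then $w_0\ne0$ near the origin and $h=f/w_0$. So $h\in S_i$ implies $h\in S_{i+1}$ as long as $i+1\le\ell-1$. Hence $h\in S_{\ell-1}$. By the Leibniz rule and H\"older's inequality, for every $u\in\U_\rho$,
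$$
\nabla^\ell u-w_0\nabla^\ell h\in L^{q_1}_{\rm loc}\subset L^{q,\theta}_{\rm loc}.
$$
The choice $u=f$ now shows that $\nabla^\ell h\in L^{q,\theta}$ near the origin. Finally, $(\ell-1)q_1>N$ in the second case, and $s>0$. Therefore the functions $h(\rho\,\cdot)$, $\rho\le\rho_1$, are bounded in $S_{\ell-1}$ on $B_2$, and their $\ell$-th derivatives are bounded in $L^{q,\theta}(B_2)$. The same estimates applied to $u(\rho\,\cdot)$ give the lemma. $\Box$
\vspace{5pt}

\noindent{\bf Proof of Proposition~\ref{P4.1}.}
Let $K$ be the right-hand side of \eqref{4.1}, which we may assume finite. Subtracting $\beta(u)f/\beta(f)$ from $u$, we may assume that $\beta(u)=0$. By \eqref{2.9},
\begin{equation}
\label{4.2}
\|\nabla^\ell u\|_{D_r}\lesssim r^{-s}\bar h(r)(r/\rho)^\alpha,\qquad r^{-s}\bar h(r)\lesssim\langle f\rangle_r+K,\qquad\langle f\rangle_\rho\lesssim K.
\end{equation}
For the middle inequality, note that $|f|\asymp h$ in $B_{\delta\rho}$ for a fixed small $\delta$.

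\noindent\underline{Step 1}: Let $\rho\le\rho_1$, and let $P$ be the polynomial of Lemma~\ref{L4.1}~(b) for $f$. If $P=0$, then $r^{-s}\bar h(r)\lesssim K\log(2\rho/r)$, and summing \eqref{4.2} over $r$ gives \eqref{4.1}.

If $P\neq0$, let $P^k$ be its lowest homogeneous part, so that $k<s$. The mean of $|f-P^k|$ on $D_r$ is $O(r^{k+\eta})$ for some $\eta>0$. By \eqref{2.9}, $\bar h(r)\asymp r^k$, and the same bound holds for the mean of $|h-P^k/\beta(f)|$, with a smaller $\eta$. By the gradient bound in \eqref{2.1} it holds pointwise, again with a smaller $\eta$. So $h$ has a principal part of degree $k<s$ at the origin, and this part does not depend on $f$ or $\rho$. If $k=0$, Lemma~\ref{L4.3} gives \eqref{4.1}. If $k>0$, then Lemma~\ref{L4.2}~(a) and the failure of $(\mbox{E}_0)$ give
$$
\|\nabla^\ell u\|_{B_\rho}\lesssim\rho^{-\gamma}\||x|^{k+\gamma-\ell}\|_{B_\rho}\lesssim\rho^{k-s}\lesssim K.
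$$

\noindent\underline{Step 2}: Let $\nabla^\ell h\not\equiv0$, and let $\rho$ be large. Applying \eqref{2.9} on a fixed annulus where $\nabla^\ell h\not\equiv0$, we get $\|\nabla^\ell f\|_{B_\rho}\gtrsim1$. By Lemma~\ref{L4.1}~(a) with $r_1\asymp1$, we have $r^{-s}\bar h(r)\lesssim K\log(2\rho/r)$ for $1\le r\le\rho$. So $\|\nabla^\ell u\|_{B_\rho\setminus B_1}\lesssim K$ by \eqref{4.2}. On $B_1$ we use Step~1, since $\U_\rho\subset C\U_1$.

\noindent\underline{Step 3}: Let $\nabla^\ell h\equiv0$, so that $h$ is a polynomial of degree $k<\ell$. If $k=0$, then $V=0$ and \eqref{4.1} is the interior estimate for the Laplacian. Let $k>0$, $\rho\ge1$ and $u\in\U_\rho$. By Lemma~\ref{L4.2}~(a),
$$
|\nabla^\ell u|\lesssim\rho^{-\gamma}|x|^{k+\gamma-\ell}\quad\mbox{in}\quad B_\rho\setminus B_1,\qquad u-\beta(u)h\in C\rho^{-\gamma}\U_1.
$$
Step~1 with $f=h$ gives $\|\nabla^\ell u\|_{B_1}\lesssim\rho^{-\gamma}$. This proves (b). If $k+\gamma>s$, the bound in (b) is comparable to $\rho^{k-s}$, which completes the proof of (a). $\Box$

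\section{Proofs of Theorems~\ref{T1.1} and \ref{T1.2}}
Let $R=\sqrt t$, $b=b(R)$ and $\M:=\|\nabla^\ell T_j\|_{(L^{p,\sigma}\to L^{q,\theta})}$. Thus $t^{-j}\M$ is the norm to be estimated. Put
$$
X:=\|W_R\|'_{B_R},\qquad Y:=b\|\nabla^\ell h\|_{B_R}+R^{-s-\frac N2},\qquad Z:=\frac{\|h\|'_{B_R}}{\mu(R)},
$$
and $K(\rho):=\|\nabla^\ell h\|_{B_\rho}+\rho^{-s}\bar h(\rho)$. Then $X\gtrsim R^{N/p'-N/2}$, $bK(R)\lesssim Y$ and $\Phi_0=ZK(R)+R^{-N/p-s}$. For fixed $\delta>0$, the converse H\"older inequality and \eqref{2.1} give
\begin{equation}
\label{5.1}
\sup\Big\{\int h\phi\,dx:0\le\phi\in C_c(B_{\delta\rho}),\ \|\phi\|_{L^{p,\sigma}}=1\Big\}\asymp\|h\|'_{B_\rho}.
\end{equation}

\subsection{Proof of Theorem~\ref{T1.1}}
\underline{Step 1}: Let $\|\phi\|_{L^{p,\sigma}}=1$ and $u:=T_j\phi$. By Proposition~\ref{P3.1}~(a) and \eqref{2.2},
$$
|\nabla_x^\ell T_j(x,y)|\lesssim R^{-\ell-\frac N2}W_R(y)e^{-|x-y|^2/Ct}\quad\mbox{for}\quad|x|\ge R.
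$$
We use H\"older's inequality for $y\in B_R$, and Young's inequality for $y\notin B_R$. Treating $T_{j+n}(x,y)$ for $x\in B_{2R}$ in the same way, we obtain
\begin{equation}
\label{5.2}
\|\nabla^\ell u\|_{\Omega\setminus B_R}\lesssim XR^{-s-\frac N2},\qquad|(tH)^nu|\lesssim XW_R+\iota_jZh\quad\mbox{in}\quad B_{2R}.
\end{equation}

\noindent\underline{Step 2}: Suppose that (H)(i) holds, or that $t\le t_0$ for a fixed $t_0$. Then $\kappa(R)\asymp R^2$, $\Psi_R\asymp1$ in $B_{2R}$, $b^2\asymp1/\mu(R)$, $bX\asymp Z$ and $t^j\Phi_j\asymp ZK(R)$. By \eqref{5.2}, $u\in CZ\U_R$. So Proposition~\ref{P4.1} with $f=h$, together with \eqref{5.2}, gives $\M\lesssim ZK(R)$.

By Proposition~\ref{P3.1} and \eqref{2.9}, there is $\delta>0$ such that $T_j(x,y)\gtrsim b^2h(x)h(y)$ for $x,y\in B_{\delta R}$. For $0\le\phi\in C_c(B_{\delta R})$, $\phi\not\equiv0$, put $f:=T_j\phi/(b^2\int h\phi)$. Then $f\in C\U_R$, $f\gtrsim h$ in $B_{\delta R}$, and $bf$ satisfies the hypotheses of Lemma~\ref{L4.1}~(d). Hence $\|\nabla^\ell f\|_\Omega\gtrsim R^{-s}\bar h(R)$. By \eqref{4.1} with $u=h$, it follows that $\|\nabla^\ell f\|_\Omega\gtrsim K(R)$. Now \eqref{5.1} gives $\M\gtrsim ZK(R)$.

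\noindent\underline{Step 3}: In the rest of the proof (H)(ii) holds and $t$ is large. Then $h$ is not a polynomial, $\mu(R)\lesssim R$, and $\epsilon(t)\to0$ as $t\to\infty$. By \eqref{2.5}, $r_*\to\infty$ and $\kappa(r_*)/\kappa(R)\asymp\epsilon(t)$, so $r_*/R\to0$. We claim that, for each real $a$,
\begin{equation}
\label{5.3}
\sum_{r_*\le r\le R}r^a\sup_{D_r}W_R\lesssim b+R^{a-\frac N2}.
\end{equation}
Indeed, by \eqref{2.5} the terms are comparable to $bR^{-2}\mu(R)r^{a+2-N}/\bar h(r)$. If $a+2-N-A>0$, the sum is comparable to its last term, which is of order $R^{a-N/2}$. Otherwise $\sum r^{a+2-N}/\bar h(r)\lesssim R$, and the sum is at most $Cb$.

Taking $a=N/p'$ and $a=-s$ in \eqref{5.3}, we get
\begin{equation}
\label{5.4}
X\asymp b\|h\|'_{B_{r_*}}+R^{\frac N{p'}-\frac N2}\asymp b\|h\|'_{B_R}+R^{\frac N{p'}-\frac N2},\qquad
Y\asymp b\|\nabla^\ell h\|_{B_{r_*}}+b+R^{-s-\frac N2}.
\end{equation}
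In particular, $t^j\Phi_j\asymp XY$ for $j\ge1$, and $XY\lesssim\Phi_0$. We also have
\begin{equation}
\label{5.5}
1+\||x|^{-\ell}h\|_{B_R\setminus B_1}\lesssim K(R).
\end{equation}
Here $K(R)\gtrsim1$ because $\nabla^\ell h\not\equiv0$. If $s\ge0$, the left-hand side is bounded, since $A<0$. If $s<0$, we apply Lemma~\ref{L4.1}~(c) to $\chi_Rh$.

By \eqref{5.2}, $u\in C(bX+\iota_jZ)\U_{r_*}$. By Proposition~\ref{P4.1} and \eqref{5.5},
$$
\|\nabla^\ell u\|_{B_{r_*}}\lesssim(bX+\iota_jZ)K(r_*)\lesssim XY+\iota_jZK(R).
$$
In $B_R\setminus B_{r_*}$, \eqref{2.2} gives $|\nabla^\ell u|\lesssim|x|^{-\ell}(XW_R+\iota_jZh)$. By \eqref{5.3} and \eqref{5.5}, the norm of $\nabla^\ell u$ on this region obeys the same bound. With \eqref{5.2}, this proves the upper estimate in \eqref{1.3}.

\noindent\underline{Step 4}: We prove the lower estimate for $j\ge1$. Suppose that $f$ satisfies
\begin{equation}
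\label{5.6}
|(tH)^nf|\lesssim W_Re^{-|x|^2/Ct},\qquad\beta(f)\gtrsim b,\qquad|f(x_0)|\gtrsim R^{-\frac N2}\ \mbox{ for some }|x_0|\asymp R.
\end{equation}
Then $\|\nabla^\ell f\|_\Omega\gtrsim R^{-s-N/2}$ by Lemma~\ref{L4.1}~(d). Since $f/b\in C\U_{r_*}$, Proposition~\ref{P4.1} gives
$$
b\lesssim\|\nabla^\ell f\|_\Omega,\qquad b\|\nabla^\ell h\|_{B_{r_*}}\lesssim\|\nabla^\ell f\|_\Omega+br_*^{-s}\bar h(r_*).
$$
By \eqref{5.3} and \eqref{5.4} we conclude that $\|\nabla^\ell f\|_\Omega\gtrsim Y$. We shall obtain \eqref{5.6} for two kinds of data.

Put $\psi(x):=b^{-1}\lim_{y\to0}T_j(x,y)/h(y)$. By Proposition~\ref{P3.1}, $\psi$ has the first two properties in \eqref{5.6}, and $\beta(T_j\phi)=b(\psi,\phi)$ for $\phi\in C_c(\Omega)$. The semigroup property and dominated convergence give
$$
\|\psi\|_2^2\asymp b^{-2}\tau_{2j}(2t)\gtrsim1,\qquad(T_j\psi,\psi)\asymp b^{-2}\tau_{3j}(3t)\gtrsim1.
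$$
By \eqref{2.3} and \eqref{2.4},
$$
\int_{B_{\delta R}}W_R^2\,dx\lesssim b^2\mu(R)\sup_{B_{\delta R}}\Psi_R\lesssim\epsilon(t)+\delta.
$$
Fix a small $\delta$, and let $t$ be large. Let $\zeta$ be a cutoff function which equals $1$ for $\delta R\le|x|\le R/\delta$ and is supported where $|x|\asymp R$. Then $\phi:=\zeta\psi$ is so close to $\psi$ in $L^2$ that $(\psi,\phi)\gtrsim1$ and $(T_j\phi,\phi)\gtrsim1$. Since $|\phi|\lesssim R^{-N/2}$, the function $f=T_j\phi$ satisfies \eqref{5.6}, and $\|\phi\|_{L^{p,\sigma}}\lesssim R^{N/p-N/2}$. Hence $\M\gtrsim R^{N/p'-N/2}Y$.

We also see that $|\psi(x_1)|\gtrsim R^{-N/2}$ at some point with $|x_1|\asymp R$. Apply \eqref{2.9} to $\psi\in Cb\,\U_{r_*}$ and to $T_j(x_1,\cdot)\in CbR^{-N/2}\U_{r_*}$. For small $\delta'$ we find that, in $B_{\delta'r_*}$, $\psi\gtrsim bh$, and $T_j(x_1,\cdot)$ has constant sign and modulus $\gtrsim bR^{-N/2}h$. So $f=T_j\phi$ satisfies \eqref{5.6} whenever $0\le\phi\in C_c(B_{\delta'r_*})$ and $b\int h\phi=1$. By \eqref{5.1}, $\M\gtrsim b\|h\|'_{B_{r_*}}Y$. With \eqref{5.4}, we obtain $\M\gtrsim XY$.

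\noindent\underline{Step 5}: We prove the lower estimate for $j=0$. We use Jensen's inequality in the form
\begin{equation}
\label{5.7}
(e^{-tH}U,U)\ge\|U\|_2^2\exp\left(-t\|H^{1/2}U\|_2^2/\|U\|_2^2\right).
\end{equation}
First let $U$ be an $L^2$-normalized bump function of scale $R$ supported in $D_{2R}$. By \eqref{5.7}, Lemma~\ref{L4.1}~(d) applies to $e^{-tH}U$. This gives $\M\gtrsim R^{-N/p-s}$.

Next put $g(x,y):=\mu(R)T_0(x,y)/(h(x)h(y))\ge0$. For $U:=\chi_{r_*}h$, \eqref{2.5} gives $\|U\|_2^2\asymp\mu(R)$ and $\|H^{1/2}U\|_2^2\lesssim m(r_*)/r_*^2\asymp\mu(R)/t$. By \eqref{5.7}, the supremum of $g$ on $B_{r_*}\times B_{r_*}$ is $\gtrsim1$. For $z\in B_{r_*}$, Proposition~\ref{P3.1}~(a) gives
$$
g(\cdot,z)\lesssim1,\qquad|Lg(\cdot,z)|\lesssim\Psi_R/\kappa(R)\quad\mbox{in}\quad B_{2R}.
$$
By Proposition~\ref{P2.1}~(c) and symmetry,
$$
|g(x,z)-g(0,0)|\lesssim(|x|/R)^\alpha+(r_*/R)^\alpha.
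$$
Hence $g\gtrsim1$ in $B_{\delta R}\times B_{r_*}$ for small $\delta$ and large $t$. We use this at time $t/2$, together with the semigroup property and \eqref{2.5}. After decreasing $\delta$, we get $g\gtrsim1$ in $B_{\delta R}\times B_{\delta R}$.

For $0\le\phi\in C_c(B_{\delta R})$, $\phi\not\equiv0$, put $f:=\mu(R)T_0\phi/\int h\phi$. Then $f\gtrsim h$ in $B_{\delta R}$, and $f\in C\U_{r_*}$ by Proposition~\ref{P3.1}~(a). If $s<0$, Lemma~\ref{L4.1}~(c) gives
$$
\|\nabla^\ell f\|_\Omega\gtrsim\||x|^{-\ell}h\|_{B_{\delta R}}\gtrsim K(R).
$$
If $s\ge0$, then $K(R)\lesssim1+\|\nabla^\ell h\|_{B_1}\lesssim\|\nabla^\ell f\|_\Omega$, by Proposition~\ref{P4.1} with $\rho=r_*$. In both cases \eqref{5.1} gives $\M\gtrsim ZK(R)$.

Steps 3--5 apply for $t\ge t_0$ with some $t_0$, and Step~2 covers $t\le t_0$. This proves Theorem~\ref{T1.1}. $\Box$

\subsection{Proof of Theorem~\ref{T1.2}}
\underline{Step 1}: Let $\rho\le1$, or let (H)(i) hold. Let $Hu=0$ and $|u|\le h$ in $B_{16\rho}$. We claim that for all $t,\delta>0$ there is $\phi\in C_c(\Omega)$ with
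\begin{equation}
\label{5.8}
T_j\phi-u\in\delta\,\U_\rho,
\end{equation}
and that $\|\phi\|_{L^{p,\sigma}}\le C_\delta R^{N/p}\bar h(R)$ if (H)(i) holds and $\rho=R$.

Lemma~\ref{L3.2}, applied in $B_{16\rho}$, gives $u_1$ with $u_1-u\in(\delta/2)\U_\rho$. Since $u_1$ has spectrum in a compact subinterval of $(0,\infty)$, the function $\phi_1:=T_j^{-1}u_1$ is defined. Put $\phi:=\zeta\phi_1$, where $\zeta\in C_c(\Omega)$, $0\le\zeta\le1$, and $\zeta=1$ for $R/M\le|x|\le MR$. By Proposition~\ref{P3.1}~(a) and the Schwarz inequality, $T_j((1-\zeta)\phi_1)\in(\delta/2)\U_\rho$ for large $M$. This proves \eqref{5.8}. If (H)(i) holds and $\rho=R$, then $M$ can be chosen independently of $R$, because $\mu(R/M)/\mu(R)\to0$ uniformly as $M\to\infty$. Lemma~\ref{L3.1} then gives $|\phi|\le C_\delta R^{-N/2}\|u_1\|_2\le C_\delta\bar h(R)$, and the claim follows.

\noindent\underline{Step 2}: Let $P$ and $v$ be as in Lemma~\ref{L4.2}. The function $Pv$ is homogeneous of the non-integer degree $k+\gamma$. So it has positive distance in $L^1(D_1)$ from the polynomials of degree less than $\ell$. By the Poincar\'e inequality and scaling, there is $\delta_0>0$ with the following property: if $|f-Pv|\le\delta_0|x|^{k+\gamma}$ in $D_r$, then the mean of $|\nabla^\ell f|$ on $D_r$ is $\gtrsim r^{k+\gamma-\ell}$. The operator which assigns to $x$ the mean over $D_{|x|}$ is an average of rotations and of dilations by factors in $[1/2,1]$. It is therefore bounded on $L^{q,\theta}$. Consequently, for $0\le2r_1<r_2$,
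\begin{equation}
\label{5.9}
|f-Pv|\le\delta_0|x|^{k+\gamma}\ \mbox{ in }B_{r_2}\setminus B_{r_1}\quad\Longrightarrow\quad
\|\nabla^\ell f\|_\Omega\gtrsim\||x|^{k+\gamma-\ell}\|_{B_{r_2}\setminus B_{2r_1}}.
\end{equation}

\noindent\underline{Step 3}: Assume $(\mbox{E}_0)$. Let $\rho$ and $\delta$ be small, and let $w$ be given by Lemma~\ref{L4.2}~(b) in $B_{16\rho}$. By Step~1 there are $\phi_0,\phi_1\in C_c(\Omega)$ such that
$$
T_j\phi_0-h\in\delta\,\U_\rho,\qquad T_j\phi_1-hw\in\delta\rho^\gamma\U_\rho.
$$
Put $c:=\beta(T_j\phi_1)/\beta(T_j\phi_0)=O(\delta\rho^\gamma)$ and $f:=T_j(\phi_1-c\phi_0)$. Then $f-hw\in C\delta\rho^\gamma\U_\rho$ and $\beta(f-hw)=0$. By Lemma~\ref{L4.2},
$$
|f-Pv|\lesssim(\delta+\rho^\eta)|x|^{k+\gamma}\quad\mbox{in}\quad B_\rho.
$$
So \eqref{5.9} with $r_1=0$ gives $\nabla^\ell f\notin L^{q,\theta}$. This proves assertion (a).

\noindent\underline{Step 4}: Assume $(\mbox{E}_\infty)$ and not $(\mbox{E}_0)$. Then (H)(i) holds and $\nabla^\ell h=0$. For bounded $t$, Step~2 of Subsection~5.1 applies unchanged, so we may let $t$ be large. Then $Z\asymp R^{-N/p-k}$, and the upper estimate follows from \eqref{5.2} and Proposition~\ref{P4.1}~(b).

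Let $w$ be given by Lemma~\ref{L4.2}~(b) in $B_{16R}$. By Step~1 there is $\phi$ such that
$$
T_j\phi-hw\in\delta R^\gamma\U_R,\qquad\|\phi\|_{L^{p,\sigma}}\le C_\delta R^{\frac Np+k+\gamma}.
$$
The function $f:=T_j\phi-\beta(T_j\phi)h$ satisfies $\nabla^\ell f=\nabla^\ell T_j\phi$. By Lemma~\ref{L4.2},
$$
|f-Pv|\lesssim(\delta+|x|^{-\gamma})|x|^{k+\gamma}\quad\mbox{in}\quad B_R\setminus B_1.
$$
Fix a small $\delta$ and a large $r_1$. Then \eqref{5.9} with $r_2=R$ gives the lower estimate in assertion~(b). $\Box$

\subsection{An example}
We justify Remark~\ref{R1.1}~(iii). Let $r_i:=2^{5^i}$ for $i\ge1$. Let $h$ be radial, equal to $1$ near the origin, and such that
$$
h(r)\asymp\max\{r_i/r,\ r/r_i^3\}^{N+1}\quad\mbox{on each }[r_i,r_i^3],\qquad h\asymp1\quad\mbox{elsewhere}.
$$
We obtain $h$ by mollifying a piecewise linear profile of $\log h$ in the variable $\log r$. Then $V:=\Delta h/h$ satisfies (N) and every $(\mbox{V}_\ell)$, and \eqref{1.1} holds.

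Take $p=1$, $q=\infty$, $j=\ell=0$ and $t=r_i^8$. Then $\Phi_0(t)$ and the right-hand side of \eqref{1.2} are comparable to $t^{-N/2}$. On the other hand, $U:=\chi_{r_i^2}h$ satisfies $\|U\|_{L^1}\asymp\|U\|_2^2\asymp r_i^N$ and $\|H^{1/2}U\|_2^2\lesssim r_i^{-6}$. By \eqref{5.7},
$$
\|e^{-tH}\|_{(L^1\to L^\infty)}\ge\frac{(e^{-tH}U,U)}{\|U\|_{L^1}^2}\gtrsim r_i^{-N}=t^{-\frac N8}.
$$
Thus \eqref{1.2} and \eqref{1.3} fail as $i\to\infty$.

\end{document}
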